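\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{guess}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathcal H}\newcommand{\sA}{\mathcal A}\newcommand{\sX}{\mathcal X}
\newcommand{\sL}{\mathcal L}\newcommand{\sW}{\mathcal W}
\newcommand{\bC}{\mathbf C}\newcommand{\tG}{\tilde G}\newcommand{\ab}{{\rm ab}}
\newcommand{\Ni}{\operatorname{Ni}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Jac}{\operatorname{Jac}}

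\begin{document}

\title[Modular Towers off the g-$p'$ branches]{The Main Conjecture of Modular Towers\\ off the g-$p'$ branches,\\ for any number of branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fried's Main Conjecture says that high levels of a Modular Tower have no points over a given number field. Cadoret and Tamagawa proved it for $r=4$ branch points, where the levels are curves. We allow any $r$ and do the following.
\begin{itemize}
\item \S\ref{local}: Determine which points over an $\ell$-adic field lift to all levels. For $\ell\ne p$, one explicit level decides this.
\item \S\ref{main}: Prove the conjecture on every component branch that is not a g-$p'$ branch, uniformly for number fields of degree at most $d$. The g-$p'$ branches have points everywhere locally over a fixed number field.
\item \S\ref{count}: Show that on the remaining branches, high levels have $O(B^\epsilon)$ points of height at most $B$, apart from certain pullbacks that need $r\ge8$.
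\item \S\ref{examples}: Give examples for every $r\ge4$, and a bound that is uniform in $p$ for higher rank towers without g-$p'$ cusps.
\end{itemize}
The full conjecture remains open on g-$p'$ branches with $r\ge5$.
\end{abstract}

\maketitle
\tableofcontents

With four branch points, the Main Conjecture is approached through the genera of the levels and Faltings' theorem. With five or more, the levels are no longer curves. We use the cusps differently: a rational point at a high level must reduce, at every small prime not dividing the group order, to a cusp of Fried's g-$p'$ type. The main theorem needs only \S\S\ref{ingredients}--\ref{main}.

\section{Questions and results}

\subsection{The conjecture past four branch points}
Let $G$ be a finite group whose order is divisible by the prime $p$ and which has no quotient $\Z/p$. An element or group is $p'$ if its order is prime to $p$. Let $\bC$ be a list of $r\ge3$ nontrivial $p'$ conjugacy classes of $G$. Write $\tG\to G$ for the universal $p$-Frattini cover, $P$ for its kernel and $P_k$ for the $k$th iterated Frattini subgroup of $P$. Put $G_k=\tG/P_k$. The classes lift uniquely to $p'$ classes of each $G_k$.

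Level $k$ of the Modular Tower is the reduced inner Hurwitz space
$$\sH_k=\sH(G_k,\bC)^{\rm in,rd},$$
of dimension $r-3$. Its geometric components correspond to the braid orbits on the Nielsen class $\Ni(G_k,\bC)$. A \emph{component branch} is an infinite projective sequence of components.

\begin{guess}[{\cite[Conj.~1.2]{F}}]\label{MC}
For every number field $K$, the set $\sH_k(K)$ is empty for large $k$.
\end{guess}

For $r=4$, Fried proved this unless the branch has one of three special ramification patterns \cite[Thm.~5.1]{F}. Cadoret and Tamagawa then settled $r=4$ completely \cite{CT1}, and extended their results to points of bounded degree \cite{CT2}. For general $r$, the conjecture follows from the open torsion conjecture for abelian varieties \cite{CD}. Unconditionally, there is no projective system of $K$ points \cite[Thm.~6.1]{BF}. Closest to our work, Cadoret and D\`ebes \cite{CD} bound the level of a $K$ point in terms of a prime at which its branch points stay distinct. That prime depends on the point, so no level is shown to be empty. See \cite{D} for a recent survey.

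\subsection{The dividing line}
\begin{defn}\label{gp}
A tuple $(g_1,\dots,g_r)$ in a Nielsen class is a \emph{g-$p'$ representative} if the product $g_1\cdots g_r$ can be fully bracketed so that the two factors of every multiplication generate a $p'$ group. A component is \emph{g-$p'$} if its braid orbit contains such a tuple. A \emph{g-$p'$ branch} is a component branch all of whose levels are g-$p'$.
\end{defn}

For $r=4$ the condition says, up to a shift, that $\langle g_2,g_3\rangle$ and $\langle g_1,g_4\rangle$ are $p'$ groups. This is the definition in \cite[\S3.2.1]{F}. An extension to all $r$ appears in the lectures of Fried cited there; we recall its inductive form as due to Semmen. Harbater--Mumford (H-M) tuples $(g_1,g_1^{-1},g_2,g_2^{-1},\dots)$ are examples.

\subsection{Results}
Put
$$b(G,r,q)=3r\,|G|^2\,(1+\sqrt q\,)^{(r-2)|G|}.$$

\begin{thm}[Main Theorem]\label{mainthm}
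Let $r\ge3$ be arbitrary, and let $\ell$ be the least prime not dividing $|G|$.
\begin{enumerate}
\item Suppose the component $\sH'_j$ of $\sH_j$ is not g-$p'$. If $p^{k-j}>b(G_j,r,\ell^d)$, then no point of $\sH_k$ above $\sH_j'$ has degree at most $d$ over $\Q$. So Conj.~\ref{MC} holds on every component branch that is not a g-$p'$ branch.
\item There is a number field $K$, depending only on $(G,\bC)$, over which all g-$p'$ branches are defined. Every level of such a branch has a $K_v$ point for every place $v$ of $K$.
\end{enumerate}
\end{thm}

So Conj.~\ref{MC} holds for the whole tower when $\Ni(G,\bC)$ has no g-$p'$ representative. That is a finite check at level $0$, and the bound on $k$ is linear in $d$. Part (b) shows that over large number fields no local argument can reach another branch. Part (a) has content for every $r\ge4$: Prop.~\ref{exA} gives branches defined over number fields that are not g-$p'$.

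Over a given field we can say more. Let $F$ be a finite extension of $\Q_\ell$, for any prime $\ell$, and let $X$ be a $G$-cover over $\bar F$. Let $\sA(X)$ be the group of automorphisms of $X$ that commute with $G$ and are semilinear over some element of $\Gal_F=\Gal(\bar F/F)$. Both $G$ and $\sA(X)$ act on the graph $\Gamma$ of the stable reduction of $X$ (\S\ref{graphs}). For a subgroup $A\le\sA(X)$ and a vertex $w$, define the subgroup
$$D_w(A)=\{g\in G: gw\in Aw\}.$$

\begin{thm}[Local points]\label{localthm}
There is an integer $k_F$, depending only on $F$, $G$, $p$ and $r$, such that the following are equivalent for $x\in\sH_0(F)$ with cover $X$.
\begin{enumerate}
\item The point $x$ lifts to $\sH_{k_F}(F)$.
\item The point $x$ lifts to a projective system of $F$ points on the tower.
\item Some $A\le\sA(X)$ maps onto $\Gal_F$ and has all $D_w(A)$ of order prime to $p$.
\end{enumerate}
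If $\ell\ne p$ and $F$ has residue field $\F_q$, any $k_F$ with $p^{k_F}>b(G,r,q)$ works.
\end{thm}

This proves Conj.~\ref{MC} over $\Q$ for some towers that do contain H-M tuples (Prop.~\ref{exB}).

The last result applies to all branches. Measure a point by the height of its branch locus (\S\ref{curves}). Call it \emph{induced} if its level $0$ cover has a nonconstant $G$-equivariant map to a $G$-cover with $p'$ inertia and $r'$ branch points, where $5\le r'\le r/2+1$. For $r\le7$ no point is induced.

\begin{thm}[Counting]\label{countthm}
Let $r\ge5$, and assume $G$ has no nontrivial normal $p'$ subgroup. For every number field $K$ and $\epsilon>0$ there is a level $k$ such that $\sH_k(K)$ has $O(B^\epsilon)$ points of height at most $B$ that are not induced.
\end{thm}

Conj.~\ref{MC} reduces to such groups. Indeed, let $\bar G$ be the quotient of $G$ by its largest normal $p'$ subgroup. Then $\tG$ maps onto the universal $p$-Frattini cover of $\bar G$, so our tower maps to a tower for $\bar G$ with at most $r$ branch points.

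\subsection{What is left, and where the ideas come from}
We neither prove nor disprove Conj.~\ref{MC} in full. The g-$p'$ branches with $r\ge5$ remain, and they include branches of the dihedral towers with even $r\ge6$. There we have only Thms.~\ref{localthm} and \ref{countthm}.

Lem.~\ref{split} is a quantitative form of a fact from class field theory for curves over local fields \cite{Sa}, and is close to the torsion bounds of \cite{CX}. The lifting in \S\ref{lifting} extends \cite[Princ.~3.6]{F} and the patching of H-M covers in \cite{DD,DE}. The passage from degrees of subvarieties to point counts follows \cite{ELV,BM}; Memariansorkhabi \cite{M} has used it for Hilbert modular varieties. Prop.~\ref{constant} adapts Beauville's way of obtaining pencils from jump loci, and an argument of Pirola \cite{Pi} with invariant $2$-forms.

\section{Ingredients: Frattini covers and stable reduction}\label{ingredients}

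\subsection{The universal $p$-Frattini cover}
We use the following standard facts (\cite[Ch.~22]{FJ}, \cite[\S1.1.2]{F}). Closed pro-$p$ subgroups of $\tG$ are free, and $P$ has finite rank $u\ge1$. A closed subgroup that maps onto $G$ equals $\tG$. A $p'$ subgroup of $G$ lifts to $\tG$, uniquely up to conjugation by $P$ (Schur--Zassenhaus). Finally, $\tG$ is also the universal $p$-Frattini cover of $G_j$, so any level may be renamed level $0$.

\begin{lem}\label{frat}
\begin{enumerate}
\item The group $G$ fixes no nonzero element of $\Hom(P,\Q_p)$ or of $P^\ab\cong\Z_p^u$. Hence $|G|$ kills $(P^\ab/p^m)^G$ for every $m$.
\item Suppose $g\in\tG$ has order $p$ in $G$, and put $S=\langle P,g\rangle$. There is a homomorphism $\lambda:S\to\Z_p$ with $\lambda(g)=1$ and $\lambda^{-1}(p\Z_p)=P$. Hence $g^p$ is not divisible by $p$ in $P^\ab$.
\end{enumerate}
\end{lem}

\begin{proof}
A homomorphism $\tG\to\Z/p$ kills the Frattini subgroup, so it factors through $G$ and is trivial. Thus $\Hom(P,\Q_p)^G=\Hom(\tG,\Q_p)=0$, and by duality $(P^\ab)^G=0$. The norm $\sum_{g\in G}g$ therefore vanishes on $P^\ab$, while on $(P^\ab/p^m)^G$ it is multiplication by $|G|$.

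For (b), the group $S$ is free pro-$p$, so $S\to S/P\cong\Z/p$ lifts to $\Z_p$. Scale the lift so that $g\mapsto1$. Then $\lambda/p$ maps $P$ to $\Z_p$ and $g^p$ to $1$.
\end{proof}

\subsection{Covers and their graphs}\label{graphs}
In this subsection and the next, $G$ may be any finite group. A \emph{$G$-cover} is a smooth projective connected curve $X$, in characteristic $0$, with a faithful action of $G$ and quotient $\PP^1$. Geometric points of a reduced inner Hurwitz space are $G$-equivariant isomorphism classes of covers. A cover $X$ over $\bar F$ gives an $F$ point exactly when $\sA(X)\to\Gal_F$ is onto.

Mark the $n$ points of $X$ above the $r$ branch points. The genus $g_X$ satisfies
\begin{equation}\label{RH}
2g_X-2+n=(r-2)|G|,\qquad\text{so}\qquad 2g_X\le(r-2)|G|.
\end{equation}

Let $F$ be complete and discretely valued. The marked curve $X$ has a unique stable model over the valuation ring of $\bar F$, and $G\times\sA(X)$ acts on it. Let $\Gamma$ be the subdivided dual graph of the special fiber. Its vertices are the components and the nodes, and its edges are the branches at the nodes. No edge is reversed by the action. There are at most $3g_X-3+n$ nodes, so $\Gamma$ has at most $3(r-2)|G|$ edges.

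A finite covering $\Gamma'\to\Gamma$ prescribes an \'etale cover of the special fiber, made of copies of its components. This lifts uniquely to an \'etale cover of the model. We call the resulting cover $X'\to X$ \emph{split}. The graph of $X'$ is $\Gamma'$. The construction is functorial, also for semilinear automorphisms. It embeds $H^1(\Gamma,M)$ in $H^1(X,M)$ for finite abelian $M$, and we call the classes in the image split. Since $H^1(X,\Q_p)^G=0$, the graph $\Gamma/G$ is a tree.

\begin{lem}\label{descent}
Let $F$ be any field of characteristic $0$. Suppose $A\le\sA(X)$ maps onto $\Gal_F$ and fixes a class $a\in H^1(X,\Z/p^k)$. There is an extension $F'/F$, of degree bounded in terms of $|G|$ and $r$, and a model of $X$ over $F'$, for which the $G$ action, the $12$-torsion of $\Jac X$ and the class $a$ are rational.
\end{lem}

\begin{proof}
Curves with ordered marked points and level $12$ structure have a fine moduli space. This gives a model over an extension of bounded degree. The marked curve has boundedly many automorphisms, so they are rational over a further bounded extension. An element of the Galois group of that field acts on $X$ as an element of $A$ composed with one of these automorphisms. So the Galois orbit of $a$ has bounded size.
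\end{proof}

\subsection{g-$p'$ representatives as boundary points}
\begin{lem}\label{dictionary}
Let $\sH'$ be a component of $\sH(G,\bC)^{\rm in,rd}$.
\begin{enumerate}
\item It is g-$p'$ if and only if its boundary contains an admissible $G$-cover in which every irreducible component has a $p'$ stabilizer.
\item Let $\ell\nmid|G|$. If some cover in $\sH'(\bar\Q_\ell)$ has only $p'$ vertex stabilizers in $G$ on its graph, then $\sH'$ is g-$p'$.
\end{enumerate}
\end{lem}

\begin{proof}
A complex admissible cover arises from a smooth one by pinching disjoint simple closed curves on the punctured sphere. The component stabilizers are the images in $G$ of the fundamental groups of the pieces. If these are $p'$, they remain so when we refine to a pants decomposition. A bracketing of classical generators gives a pants decomposition, with one curve around each block. The group of each pair of pants is generated by the two factors of one multiplication. Every pants decomposition arises this way from some system of classical generators, and any two systems differ by a braid. This proves (a).

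For $\ell\nmid|G|$, the stable reduction is an admissible $G$-cover. The stack of these covers, with ordered branch points, is smooth and proper over $\Z[1/|G|]$, and each node of the base curve is smoothed by its own deformation coordinate \cite{ACV,BR}. So geometric components in characteristics $0$ and $\ell$ correspond, and the reduction lifts to characteristic $0$ with all its nodes. The lift lies in the boundary of $\sH'$ and has the same graph with the same $G$ action. Now apply (a).
\end{proof}

\section{Projective systems of local points}\label{local}

Here $F$ is a finite extension of $\Q_\ell$ with residue field $\F_q$.

\subsection{Rational \'etale covers are almost split}
\begin{lem}\label{split}
Let $G$ be any finite group and $X$ a $G$-cover over $\bar F$ with $r\ge3$ branch points. Suppose $A\le\sA(X)$ maps onto $\Gal_F$. There is an integer $c\ge0$ such that, for $k>c$, every $A$-invariant class in $H^1(X,\Z/p^k)$ is split modulo $p^{k-c}$. For $\ell\ne p$ we may take
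$$p^c\le(1+\sqrt q\,)^{(r-2)|G|}.$$
For $\ell=p$ we may bound $c$ in terms of $F$, $|G|$ and $r$.
\end{lem}

\begin{proof}
The module $Q=H^1(X,\Z_p)/H^1(\Gamma,\Z_p)$ is free. It suffices to find $c$ such that $p^c$ kills the image in $Q/p^k$ of every invariant class, for that image then vanishes modulo $p^{k-c}$.

Suppose $\ell\ne p$, and take $\alpha\in A$ above a Frobenius element. It acts semilinearly on the marked special fiber $X_s$. As $X_s$ has finitely many automorphisms, a power of $\alpha$ is the Galois action on a model over a finite field. So $\alpha$ is the Frobenius of a model of $X_s$ over $\F_q$. By \cite[Exp.~IX]{SGA7}, $Q$ is canonically an extension of $H_1(\Gamma,\Z_p)(-1)$ by $H^1$ of the normalization of $X_s$. Let these have ranks $t$ and $2h$, so $h+t=g_X$.

By Weil's theorem, geometric Frobenius has on $Q$ a characteristic polynomial in $\Z[T]$, with $2h$ roots of absolute value $\sqrt q$ and $t$ roots of absolute value $q$. Its value $\Delta$ at $T=1$ is thus a nonzero integer, and
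$$|\Delta|\le(1+\sqrt q\,)^{2h}(1+q)^t\le(1+\sqrt q\,)^{2g_X}.$$
The integer $\Delta$ kills the $\alpha$-invariants of $Q/p^k$. Take for $p^c$ its $p$ part, and use \eqref{RH}.

Suppose $\ell=p$. Over the field $F'$ of Lem.~\ref{descent}, $\Jac X$ is semistable. Then $Q$ is dual to the Tate module of its Raynaud extension \cite[Exp.~IX]{SGA7}. This is an extension of an abelian variety $J_0$ with good reduction by a torus, which we split by a further bounded extension. Our class gives an invariant homomorphism from that Tate module to $\Z/p^k$. Multiplied by $|\mu_{p^\infty}(F')|$, it factors through $T_pJ_0$. If the resulting image has order $p^e$, an abelian variety isogenous to $J_0$ has an $F'$ point of order $p^e$. With good reduction, torsion is bounded in terms of the dimension and $[F':\Q_p]$ \cite{CX}. This bounds $e$, and so $c$.
\end{proof}

\subsection{One high level forces $p'$ groups}\label{forcing}
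We prove (a)$\Rightarrow$(c) in Thm.~\ref{localthm}. Let the $G_k$-cover $X_k$ give an $F$ point above $x$, and let $A$ be the image of $\sA(X_k)$ in $\sA(X)$. Suppose some $D_w(A)$ contains an element $g$ of order $p$. With $c$ as in Lem.~\ref{split}, we show
\begin{equation}\label{bound}
p^k\le 3r|G|^2p^c.
\end{equation}
Any $k_F$ violating \eqref{bound} then works.

We may assume $m=k-c\ge1$. Elements of $\sA(X_k)$ commute with $P/P_k$. So $A$ fixes the class in $H^1(X,P^\ab/p^k)$ of the maximal abelian subcover of $X_k\to X$. Put $M=P^\ab/p^m$, and let $X'\to X$ be the subcover with group $M$. By Lem.~\ref{split}, applied to each coordinate, it is split. So its graph $\Gamma'$ is a Galois covering of $\Gamma$ with group $M$. Let $E$ be the Galois group of $X'\to\PP^1$, an extension of $G$ by $M$. Then $E\times\sA(X_k)$ acts on $\Gamma'$.

Choose $\alpha\in\sA(X_k)$ such that $(g,\alpha)$ fixes $w$. Choose $w'\in\Gamma'$ above $w$, and the lift $g'\in E$ of $g$ for which $(g',\alpha)$ fixes $w'$. Let $\nu$ be the order of $\alpha$ on $\Gamma$. On $\Gamma'$, the element $\alpha^\nu$ is a deck transformation commuting with $E$, hence an element of $M^G$. By Lem.~\ref{frat}(a), $\alpha^{\nu|G|}$ acts trivially on $\Gamma'$. Therefore $(g')^{\nu|G|}$ fixes $w'$.

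This element lies in $M$, which acts freely, so it is trivial. By Lem.~\ref{frat}(b), $(g')^p$ has order $p^m$. Thus $p^{m+1}$ divides $\nu|G|$. If $p\mid\nu$, the $p$ part of $\nu$ divides the length of a cycle of $\alpha$ on edges. So that $p$ part is at most $3r|G|$, and \eqref{bound} follows.

\subsection{Lifting along a tree of groups}\label{lifting}
The implication (b)$\Rightarrow$(a) is trivial. We prove (c)$\Rightarrow$(b), by an argument valid over any complete discretely valued field of characteristic $0$.

Let $\bar A$ be the finite group through which $A$ acts on $\Gamma$. Let $\Lambda$ be the group of pairs consisting of an element of $G\times\bar A$ and a lift of its action to the universal cover $\tilde\Gamma$. This is an extension of $G\times\bar A$ by $\pi_1(\Gamma)$. The graph $\tilde\Gamma/\Lambda=(\Gamma/G)/\bar A$ is a finite tree. Hence $\Lambda$ is the amalgam of the vertex stabilizers along a subtree of $\tilde\Gamma$ \cite[\S I.4.4]{Se}.

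The projection $\psi:\Lambda\to G$ maps the stabilizer of a vertex above $w$ onto the $p'$ group $D_w(A)$. Lift $\psi$ to $\tG$ one vertex at a time. At each new vertex, choose a lift of $D_w(A)$ by Schur--Zassenhaus. Conjugate it by $P$ to agree, on the connecting edge group, with the lift already chosen. This yields $\rho:\Lambda\to\tG$ lifting $\psi$.

By the Frattini property, $\rho$ has dense image on the preimage of $G\times1$. So the induced map $\Lambda\to G_k\times\bar A$ is onto, and its kernel lies in $\pi_1(\Gamma)$. Let $\Gamma_k$ be the quotient of $\tilde\Gamma$ by this kernel. It is a connected covering of $\Gamma$ with group $P/P_k$, and $G_k\times\bar A$ acts on it. Thus $G_k\times A$ acts on the corresponding split cover $X_k\to X$.

As $X_k\to X$ is \'etale, the inertia classes of the $G_k$-cover $X_k$ are the $p'$ lifts of $\bC$. The action of $A$ makes $X_k$ an $F$ point of $\sH_k$. These points form a projective system, which finishes the proof of Thm.~\ref{localthm}.\qed

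\section{The (weak) Main Conjecture off the g-$p'$ branches}\label{main}

\subsection{Proof of Thm.~\ref{mainthm}(a)}
The groups $G$ and $G_j$ have the same prime divisors, so we may assume $j=0$. Suppose a point of $\sH_k$ above $\sH_0'$ is defined over a number field $K$ of degree at most $d$. Complete $K$ at a place above $\ell$. The residue field has $q\le\ell^d$ elements, so $p^k>b(G,r,q)$. By Thm.~\ref{localthm}, the level $0$ cover has all $D_w(A)$ of order prime to $p$, for some $A$. The stabilizer of $w$ in $G$ lies in $D_w(A)$. By Lem.~\ref{dictionary}(b), $\sH_0'$ is g-$p'$, a contradiction.\qed

\begin{rem}[Infinite extensions]
Only the residue field entered the bound. So the same branches have no high level points over any algebraic extension of $\Q$ having a place with finite residue field of characteristic $\ell\nmid|G|$. An example is $\Q(\mu_{\ell^\infty})$.
\end{rem}

\subsection{Proof of Thm.~\ref{mainthm}(b)}
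Fix a g-$p'$ branch. The pairs formed by a g-$p'$ representative of its level $k$ and a valid bracketing make a projective system of finite nonempty sets. A point of the limit gives compatible admissible $G_k$-covers $X_{k,s}$ of one totally degenerate stable curve. They lie in the boundaries of the given components, and their component stabilizers are $p'$. So $P/P_k$ acts freely on the graph of $X_{k,s}$, and $X_{k,s}\to X_{0,s}$ is the \'etale cover prescribed by a covering of graphs.

There are finitely many possibilities for $X_{0,s}$. Choose a number field $K$ over which each is defined, together with its $G$ action, its components, its nodes and its marked points. Then $X_{k,s}$ and its $G_k$ action are defined over $K$ too. Smooth $X_{0,s}$ equivariantly over $K[[t]]$, by setting all its deformation coordinates equal to $t$. The \'etale covers $X_{k,s}$ lift, and the generic fibers are $K((t))$ points of the $\sH_k$.

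The stack of admissible covers is smooth, so $X_{k,s}$ lies in the closure of just one component. Hence these points lie on the given branch, which is therefore defined over $K$. Each completion $K_v$ is a large field, so it is existentially closed in $K_v((t))$ \cite{Po}. Thus every level of the branch has a $K_v$ point.\qed

\section{Counting points on the remaining branches}\label{count}

Assume the hypotheses of Thm.~\ref{countthm}. We show that curves through rational points at high levels have large degree, unless the point is induced.

\subsection{Curves that lift to the whole tower}
Let $Z$ be a smooth connected affine complex curve with a nonconstant morphism to $M_{0,r}$. Let $U\to Z$ be the family of punctured spheres, and fix $z\in Z$. Let $\varphi:\pi_1(U_z)\to\tG$ have dense image and inertia in $\bC$. It defines a $G$-cover $X$ and a subspace $W=\varphi^*\Hom(P,\Q_p)$ of $H^1(X,\Q_p)$.

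\begin{prop}\label{constant}
Suppose the conjugacy class of $\varphi$ has a finite orbit under $\pi_1(Z,z)$. Then $W$ is pulled back in one of two ways:
\begin{enumerate}
\item from a quotient of $\Jac X$ that is an elliptic curve or is of CM type; or
\item along a $G$-equivariant map $X\to X'$, where $X'$ is a $G$-cover of genus at least $2$, with $p'$ inertia and $r'\le r/2+1$ branch points.
\end{enumerate}
\end{prop}

\begin{proof}
After a finite \'etale cover of $Z$, the class of $\varphi$ is fixed. As $\pi_1(Z)$ is free, $\varphi$ extends to $\pi_1(U)$: send a lift of each free generator to an element of $\tG$ that induces its action on $\varphi$. The extension defines a smooth projective family of $G$-covers $\sX\to Z$ with fiber $X$ at $z$. Inertia elements have the same order in $\tG$ as in $G$. So we get a homomorphism $\Phi:\Pi\to\tG$, where $\Pi$ is the group of lifts of $G$ to the universal cover of $\sX$. The $G$-stable subspace $\sW=\Phi^*\Hom(P,\Q_p)$ of $H^1(\sX,\Q_p)$ restricts isomorphically to $W$.

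We first show that either (a) holds, or there is a pencil $f:\sX\to X'$ onto a smooth projective curve of genus at least $2$, with connected general fiber and
\begin{equation}\label{pencil}
\sW\subset f^*H^1(X',\Q_p).
\end{equation}

\emph{The case $u\ge2$.} Every continuous character $\chi:P\to\Q_p^*$ has
$$\dim H^1(P,\Q_p(\chi))\ge u-1>0,$$
and this space injects into the cohomology of $\pi_1(\sX)$. So the Zariski closed locus of characters of $\pi_1(\sX)$ with nonzero $H^1$ contains the exponential of an open subgroup of $\sW$. It therefore contains a subtorus whose tangent space contains $\sW$.

By Arapura's theorem \cite{Ar,ACM}, a positive-dimensional component of this locus through the trivial character is $f^*H^1(X',\C^*)$. Here $f$ is a surjection with connected general fiber onto a smooth curve of negative Euler characteristic. This gives \eqref{pencil}. Since $W\ne0$, $f$ is nonconstant on $X$, so $X'$ is projective.

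\emph{The case $u=1$.} By Lem.~\ref{frat}(a), $G$ acts on $\sW$ by a nontrivial character. Let $V\subset H^1(\sX,\Q)$ be the corresponding rational isotypic component, and let $\bar\sX$ be an equivariant smooth completion of $\sX$. As $G$ acts trivially on $H^1(Z)$, the space $V$ embeds in $H^1(X)$. By the global invariant cycle theorem \cite[4.1.1]{De}, $V$ is a Hodge substructure of $H^1(\bar\sX)$, and so of $H^1(X)$.

Write $V_\C=\bigoplus V_\chi$, summed over Galois conjugate characters. If $\dim V=2$, we are in case (a). If every $V_\chi$ has a single Hodge type, then every line in $V$ over the field of values of $\chi$ is a Hodge substructure. So $V$ is of CM type, and again (a) holds.

Otherwise there is $\chi$ for which $V_\chi^{1,0}$ and $V_{\bar\chi}^{1,0}$ are both nonzero and together span a space of dimension at least $2$. The wedge of a form from each is a $G$-invariant holomorphic $2$-form. It vanishes, because $\bar\sX/G$ is ruled. By the Castelnuovo--de Franchis theorem, all these forms come from one pencil $f$ of genus at least $2$. Then $V_\chi\subset f^*H^1(X',\C)$. That subspace is rational, so it contains $V$, and \eqref{pencil} holds.

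\emph{The action of $G$ on $X'$.} Let $g\in G$. A nonzero class in $\sW$ is pulled back along $f\circ g$ and vanishes on a general fiber of $f$. A nonconstant morphism of smooth curves is injective on $H^1$, so $f\circ g$ is constant on that fiber. Hence $G$ acts on $X'$ and $f$ is equivariant.

Let $g$ have order $p$, and take $\lambda$ from Lem.~\ref{frat}(b). Let $\Pi_g$ and $\Pi'_g$ be the extensions of $\langle g\rangle$ by $\pi_1(\sX)$ and $\pi_1(X')$ formed by lifts to the universal covers. The map $\Pi_g\to\Pi_g'$ is onto. By \eqref{pencil}, $\lambda\circ\Phi$ kills its kernel. So the projection $\Pi'_g\to\langle g\rangle\cong\Z/p$ factors through $\Z_p$, and $g$ has no lift of finite order. That is, $g$ fixes no point of $X'$. Thus all point stabilizers on $X'$ are $p'$. The kernel of the action is a normal $p'$ subgroup, hence trivial.

\emph{The number of branch points.} Each fiber $\sX_y$ is now the normalized pullback of $X'\to\PP^1$ along a rational function $h_y$, of degree $m$ independent of $y$. Let $\Sigma$ be the set of $r'$ branch points of $X'$. Up to isomorphism, only finitely many covers of degree $m$ are unbranched outside $\Sigma$. As $Z\to M_{0,r}$ is nonconstant, some $h_y$ has a critical value outside $\Sigma$. So $m\ge2$, and Riemann--Hurwitz gives $|h_y^{-1}(\Sigma)|\ge(r'-2)m+3$.

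Let $s$ count the points of $h_y^{-1}(\Sigma)$ where $h_y$ is unramified. They are branch points of $\sX_y$. From $s+(r'm-s)/2\ge(r'-2)m+3$ we get
$$r\ge s\ge(r'-4)m+6.$$
For $r'\ge4$ this gives $r\ge2r'-2$. For $r'\le3$ there is nothing to prove.
\end{proof}

\subsection{Discarding the cases with at most one parameter}
\begin{lem}\label{discard}
For each number field $K$ there is an integer $j$ with this property. If $\varphi$ is as in Prop.~\ref{constant} and defines a $K$ point of $\sH_j$, then that point is induced.
\end{lem}

\begin{proof}
Fix a surjection $P\to\Z_p$. Its pullback is a class $a\in W\cap H^1(X,\Z_p)$ not divisible by $p$. As in \S\ref{forcing}, $a$ is invariant modulo $p^j$ under a subgroup of $\sA(X)$ mapping onto $\Gal_K$. Take $K'$ from Lem.~\ref{descent}. Over $K'$, the Jacobian is semistable and all its endomorphisms are rational \cite{Si}. We bound $j$ in case (a), and in case (b) with $r'\le4$.

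In case (a), replace the quotient by an isogenous quotient $J'$ with connected kernel. It is defined over $K'$, and $H^1(J',\Z_p)$ is saturated, so it contains $a$. If $J'$ is of CM type, it has good reduction everywhere. Weil's theorem at a fixed prime other than $p$ then bounds $j$. If $J'$ is elliptic, it is a fiber of the universal curve of level $12$.

In case (b), the number of subfields of genus at least $2$ of the function field of $X$ is bounded in terms of $g_X$ \cite{Ka}. After a bounded extension, then, $f:X\to X'$ and the $12$-torsion of $\Jac X'$ are rational over $K'$. We have $\deg f<g_X$ and $f^*f_*a=(\deg f)a$. So $f_*a$ is invariant modulo $p^j$ and is divisible by only a bounded power of $p$. If $r'\le4$, then $X'$ lies in one of finitely many families over curves or points, namely the moduli spaces of such covers with level $12$ structure.

In the cases that remain we have a fixed abelian scheme over a base of dimension at most $1$, and a fiber over a field $K'$ of bounded degree. Its $H^1$ has a class, not divisible by $p$, that is invariant modulo $p^{j-O(1)}$. By \cite[Thm.~1.1]{CT2}, all but finitely many points of bounded degree on a curve have $p$-adic Galois image open and of bounded index in the generic image. A compact $p$-adic Lie group has finitely many open subgroups of each index. So, up to conjugacy, only finitely many groups occur as the image of $\Gal_{K'}$. By Weil's theorem none fixes a nonzero vector. Each therefore has finitely many invariants in $H^1\otimes\Q_p/\Z_p$, which bounds $j$.
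\end{proof}

\subsection{Degrees of curves, and the count}\label{curves}
Fix a very ample line bundle $\sL$ on $\bar M_{0,r}/S_r$, and use its multiplicative height relative to $K$. Let $\bar\sH_k$ be the normalization of this variety in $\sH_k$. The pullback of $\sL$ to $\bar\sH_k$ is ample, and we denote it by $\sL$ too.

\begin{prop}\label{degree}
For each $K$ and $D$ there is a level $k$ such that every irreducible complex curve in $\bar\sH_k$ through a non-induced point of $\sH_k(K)$ has $\sL$-degree greater than $D$.
\end{prop}

\begin{proof}
Let $N_k$ be the finite set of conjugacy classes of surjections from the fundamental group of the $r$-punctured sphere to $G_k$, with inertia in $\bC$. The action of $\pi_1(M_{0,r})$ on $N_k$ defines a finite \'etale cover of $M_{0,r}$. This cover maps onto $\sH_k$ with degree at most $r!$.

Suppose $x\in\sH_k(K)$ lies on a curve of degree at most $D$, and put $D'=r!D$. Lift the curve to that cover. Its image in $M_{0,r}$ has degree at most $D'$; let $Z$ be the normalization of the image. Then $x$ is represented, at some $z\in Z$, by an element of $N_k$ whose $\pi_1(Z,z)$-orbit has at most $D'$ elements.

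Irreducible curves of degree at most $D'$ form a bounded family. After stratifying its base and taking finite covers, their normalizations form topologically locally trivial families. So the images $\Theta$ of the groups $\pi_1(Z,z)$ fall into finitely many conjugacy classes in $\pi_1(M_{0,r})$, independently of $k$.

For each $\Theta$, the elements of $N_k$ with orbit size at most $D'$ form a projective system of finite sets. Take $j$ from Lem.~\ref{discard}. For large $k$, the image of the $k$th set in $N_j$ equals the image of the projective limit. Choose one such $k\ge j$ for all $\Theta$. An element of the limit is a class $\varphi$ with finite orbit, as in Prop.~\ref{constant}. So $x$ agrees at level $j$ with such a $\varphi$, and by Lem.~\ref{discard} it is induced.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{countthm}]
Take $D$ with $r^2D^{-1/r}<\epsilon$, and $k$ from Prop.~\ref{degree}. Let $Y\subset\bar\sH_k$ be an irreducible $K$-subvariety of dimension $n\ge1$ containing a non-induced $K$ point. Cut it by $n-1$ sections of $\sL$ that vanish at that point and meet properly. This shows $\sL^n\cdot Y>D$. Embed $\bar\sH_k$ in some $\PP^N$ by $\sL^e$. Then $Y$ has degree $\delta>e^nD$, and our points have height $O(B^e)$.

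Broberg's theorem (\cite{Br}; see \cite[\S2]{ELV}) says that the $K$ points of $Y$ of height at most $H$ lie on $O(H^{(n+2)/\delta^{1/n}})$ divisors of $Y$ of bounded degree. The bounds depend only on $K$, $N$ and $\delta$. As $n\le r-3$, this gives $O(B^{rD^{-1/r}})$ divisors. Keep those of their components that contain a non-induced $K$ point, and repeat. The degrees stay bounded, and after $r-3$ steps we reach $O(B^\epsilon)$ points.
\end{proof}

\begin{rem}[The induced points]
Suppose every $G_k$ had a regular realization over $K$ with classes $\bC$. Pull each back along $t\mapsto t^2+a$, for $a\in K$. Every level of the tower with doubled classes would then have $\gg B^\eta$ points, with $\eta>0$ independent of $k$. So removing the exception for all $r$ would prove the Main Conjecture for regular realizations.
\end{rem}

\section{Examples, and the strong Conjecture}\label{examples}

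\subsection{Branches over number fields that are not g-$p'$}
Let $n\ge5$ be prime, let $p\equiv1\bmod n$, and let $\zeta\in\Z_p$ have order $n$. Take $G=\Z/p\rtimes\mu_n$. Then $\tG=\Z_p\rtimes\mu_n$ and $G_k=\Z/p^{k+1}\rtimes\mu_n$, viewed as groups of affine maps. For $a\not\equiv0\bmod n$, the maps with linear part $\zeta^a$ form one $p'$ class. So $\bC$ is a list $(a_1,\dots,a_r)$ of nonzero residues, with sum $0$.

\begin{lem}\label{subsum}
If no proper nonempty sublist has sum $0$, there is no g-$p'$ representative.
\end{lem}

\begin{proof}
Each proper block of a bracketing has a product with nontrivial linear part, hence with a unique fixed point. A $p'$ group of affine maps has a fixed point. So in a g-$p'$ bracketing, the two factors of each multiplication have the same fixed point. Then all the $g_i$ share it, and they do not generate $G$.
\end{proof}

For fixed $r$, only a proportion $O(1/n)$ of the lists fail this hypothesis. Conj.~\ref{MC} holds for all the others. The next result shows that it does not hold merely for lack of components over $K$.

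\begin{prop}\label{exA}
Let $n>r\ge4$ and $\bC=(1,\dots,1,1-r)$. The tower has no g-$p'$ representative, and it has a component branch defined over a number field.
\end{prop}

\begin{proof}
Lem.~\ref{subsum} gives the first claim. Describe a tuple in the given order by the fixed points $c_1,\dots,c_{r-1}$ of $g_1,\dots,g_{r-1}$, and put $y_i=c_{i+1}-c_i$. The tuple generates when $y=(y_1,\dots,y_{r-2})$ is nonzero modulo $p$. Conjugation only scales $y$ by $\mu_n$. So level $k$ has $O(p^{k(r-2)})$ inner Nielsen classes.

For $i\le r-2$, the braid $q_i$ replaces $(c_i,c_{i+1})$ by $(c_i+\zeta y_i,c_i)$. This is the Burau action
$$y\mapsto y+y_ie_i,\qquad e_i=\zeta\varepsilon_{i-1}-(1+\zeta)\varepsilon_i+\varepsilon_{i+1},$$
where the $\varepsilon_i$ are the standard basis and $\varepsilon_0=\varepsilon_{r-1}=0$. The $e_i$ have determinant $\pm(1+\zeta+\dots+\zeta^{r-2})\ne0$, so they are a basis of $\Q_p^{r-2}$. As $1+\zeta+\zeta^2\ne0$, the plane $U_i=\langle e_i,e_{i+1}\rangle$ is complementary to $\{y_i=y_{i+1}=0\}$.

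The braids $q_i$ and $q_{i+1}$ fix this complement pointwise. On $U_i$ each has eigenvalues $1$ and $-\zeta$, and they share no eigenline. Their projective order is $2n\ge10$. So they lie in no Borel subgroup, torus normalizer or finite subgroup of ${\rm PGL}(U_i)$, and they generate a Zariski dense subgroup. The $p$-adic closure of its commutator subgroup has a nonzero Lie algebra stable under ${\rm PGL}(U_i)$. That algebra is $\mathfrak{sl}(U_i)$.

At $y=(1,\dots,1)$, the tangent space to the closure of the braid orbit therefore contains every $U_i$. So this closure is open in $\Z_p^{r-2}$. The orbit of $y$ at level $k$ thus contains a proportion of the Nielsen class that is bounded below independently of $k$. Galois conjugate components have orbits of equal size, that size being the degree of the unreduced component over the configuration space. So the definition fields along this branch have bounded degree. They increase with $k$, hence they stabilize.
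\end{proof}

For $r=4$, every middle product $g_2g_3$ in this tower has order $n$. So all its cusps are of the type called o-$p'$ in \cite[\S1.2.1]{F}. The example therefore refutes Conjectures 1.5 and 1.6 of \cite{F} as stated there. The first of them would have made Thm.~\ref{mainthm}(a) vacuous.

\subsection{H-M towers with no high level points over $\Q$}
Keep the group $G$, and take $\bC=(1,2,\dots,n-1)$. These classes form a $\Q$-rational list with $r=n-1$, and the Nielsen class contains H-M tuples.

\begin{prop}\label{exB}
Let $\ell\ne p$ be a prime that generates $(\Z/n)^*$. If $p^k>b(G,n-1,\ell)$, then $\sH_k(\Q_\ell)$ is empty, and so is $\sH_k(\Q)$.
\end{prop}

\begin{proof}
Otherwise take $X$ and $A$ from Thm.~\ref{localthm}(c), and $\alpha\in A$ above Frobenius. Write $D_w=D_w(\langle\alpha\rangle)$. Each $D_w$ has order $1$ or $n$. By the Branch Cycle Lemma, $\alpha$ permutes the $n-1$ branch points cyclically. The tree $T=\Gamma/G$ is the subdivided dual graph of the stable marked line, so $\alpha^{n-1}$ acts trivially on it.

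Let $o\in T$ be a vertex fixed by $\alpha$. All marked points lie at the same distance $s$ from $o$, and $\alpha$ is transitive on the edges at each distance. Lift a geodesic from $o$ to a marked point, getting a path $w_0,\dots,w_s$ in $\Gamma$. It is a fundamental domain for $G\times\langle\alpha\rangle$, so the $D_{w_i}$ generate $G$. We claim that $D_{w_i}\ne1$ with $i<s$ implies $D_{w_{i+1}}=D_{w_i}$. This forces $|G|=n$, a contradiction.

It suffices to find $g\ne1$ such that some $(g,\alpha^e)$ fixes the edge $w_iw_{i+1}$. Suppose first that $w_i$ has trivial stabilizer in $G$. Then the edges at $w_i$ map injectively to $T$. If $(g,\alpha^e)$ fixes $w_i$ with $g\ne1$, its $(n-1)$st power acts trivially on $T$, so it fixes the edge. Also $g^{n-1}\ne1$.

Suppose next that the stabilizer of $w_i$ in $G$ is nontrivial. If $w_i$ is a node, the stabilizer fixes both its edges. If $w_i$ is a component, it is a tame cyclic cover of a line, so it ramifies over at least two special points. These are nodes, since $i<s$, and at most one leads toward $o$. The outward edges are conjugate under $G\times\langle\alpha\rangle$, so all have nontrivial stabilizer in $G$.
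\end{proof}

\subsection{Higher rank towers, uniformly in $p$}
Let a finite group $J$ act on a lattice $L$, and let $\bC$ be $r$ nontrivial classes of $J$. The Mazur--Merel version of the Main Conjecture \cite[Conj.~6.2]{F} asks for a bound that is uniform in $p$. We obtain one for the levels $(L/p^k)\rtimes J$, again off the g-$p'$ case.

\begin{cor}
Let $p\nmid|J|$, and let $\ell$ be the least prime not dividing $p|J|$. Suppose $\Ni((L/p)\rtimes J,\bC)$ has no g-$p'$ representative. If
$$p^k>(1+\ell^{d/2})^{(r-2)|J|},$$
then $\sH((L/p^k)\rtimes J,\bC)^{\rm in,rd}$ has no point of degree at most $d$.
\end{cor}

\begin{proof}
Given such a point, apply Lem.~\ref{split} at a place above $\ell$ to the quotient $J$-cover. The inequality gives $c<k$, so the subcover with group $L/p$ is split. The vertex stabilizers in $(L/p)\rtimes J$ then embed in $J$, so they are $p'$. This contradicts Lem.~\ref{dictionary}(b).
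\end{proof}

The prime $\ell$ takes at most two values as $p$ varies, so the bound depends only on $J$, $r$ and $d$. For example, let $n$ be prime and let $J=\mu_n$ act on $L=\Z[\mu_n]$. If $\bC$ has no proper nonempty sublist with sum $0$, the proof of Lem.~\ref{subsum} verifies the hypothesis for every $p\ne n$.

\begin{thebibliography}{SGA7}
\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem[Ar]{Ar} D.~Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997).
\bibitem[ACM]{ACM} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in, D.~Matei, \emph{Characteristic varieties of quasi-projective manifolds and orbifolds}, Geom. Topol. 17 (2013).
\bibitem[BF]{BF} P.~Bailey, M.~D.~Fried, \emph{Hurwitz monodromy, spin separation and higher levels of a Modular Tower}, Proc. Sympos. Pure Math. 70 (2002).
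\bibitem[BR]{BR} J.~Bertin, M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. 125--126 (2011).
\bibitem[Br]{Br} N.~Broberg, \emph{A note on a paper by R.~Heath-Brown}, J. reine angew. Math. 571 (2004).
\bibitem[BM]{BM} Y.~Brunebarbe, M.~Maculan, \emph{Counting integral points of bounded height on varieties with large fundamental group}, J. reine angew. Math. (2024).
\bibitem[CD]{CD} A.~Cadoret, P.~D\`ebes, \emph{Abelian obstructions in inverse Galois theory}, Manuscripta Math. 128 (2009).
\bibitem[CT1]{CT1} A.~Cadoret, A.~Tamagawa, \emph{Uniform boundedness of $p$-primary torsion of abelian schemes}, Invent. Math. 188 (2012).
\bibitem[CT2]{CT2} A.~Cadoret, A.~Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).
\bibitem[CX]{CX} P.~L.~Clark, X.~Xarles, \emph{Local bounds for torsion points on abelian varieties}, Canad. J. Math. 60 (2008).
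\bibitem[D]{D} P.~D\`ebes, \emph{Hurwitz spaces and Inverse Galois Theory}, arXiv:2601.06532.
\bibitem[DD]{DD} P.~D\`ebes, B.~Deschamps, \emph{Corps $\psi$-libres et th\'eorie inverse de Galois infinie}, J. reine angew. Math. 574 (2004).
\bibitem[DE]{DE} P.~D\`ebes, M.~Emsalem, \emph{Harbater--Mumford components and towers of moduli spaces}, J. Inst. Math. Jussieu 5 (2006).
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[ELV]{ELV} J.~S.~Ellenberg, B.~Lawrence, A.~Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, arXiv:2109.01043.
\bibitem[F]{F} M.~D.~Fried, \emph{The Main Conjecture of Modular Towers and its higher rank generalization}, S\'emin. Congr. 13 (2006); arXiv:math/0611594.
\bibitem[FJ]{FJ} M.~D.~Fried, M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.
\bibitem[Ka]{Ka} E.~Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. 85 (1986).
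\bibitem[M]{M} S.~Memariansorkhabi, \emph{Sparsity of rational points on torsion level covers of Hilbert modular varieties}, arXiv:2609.30033.
\bibitem[Pi]{Pi} G.~P.~Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989).
\bibitem[Po]{Po} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).
\bibitem[Sa]{Sa} S.~Saito, \emph{Class field theory for curves over local fields}, J. Number Theory 21 (1985).
\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.
\bibitem[Si]{Si} A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).
\end{thebibliography}

\end{document}
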